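\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\newtheorem*{known}{Theorem (\v Cern\'y, Kyn\v cl and T\'oth)}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The sharp rate of decay of crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\alpha\in[0,1]$, every graph $G$ with $n$ vertices and $m$ edges has a subgraph with at most $\alpha m$ edges and crossing number at least $(\alpha^2-o(1))\cro(G)$, where $o(1)\to0$ as $m/n\to\infty$. The factor $\alpha^2$ is best possible. The previous bound, due to \v Cern\'y, Kyn\v cl and T\'oth, required $m\ge n^{1+\eps}$ and allowed the deletion of less than an $\eps/1224$ fraction of the edges. We also answer their question on random subgraphs of graphs with more than $n^{4/3+\eps}$ edges. The main step is to show that spectral approximation preserves total edge length, up to a small relative error, in all planar metrics simultaneously.
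\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. For a graph $G=(V,E)$ we write $n=|V|$ and $m=|E|$, and $\cro(G)$ is the least number of crossings in a drawing of $G$ in the plane. Constants in $O(\cdot)$ are absolute.

How many edges can be deleted from a graph while keeping a given fraction of its crossing number?

\subsection*{Previous results}

Richter and Thomassen \cite{RT} showed that there is always an edge $e$ with $\cro(G-e)\ge\frac25\cro(G)-O(1)$. The constant was recently raised to $\frac23$ by Choi, Gauci, Hlin\v en\'y, Masa\v r\'ik and Wesolek \cite{CGHMW}.

Fox and Cs.~T\'oth \cite{FT} considered deleting a positive fraction of the edges. They proved that if $m\ge n^{1+\eps}$ and $n$ is large, then one can delete $\eps m/24$ edges and keep crossing number at least $(\frac1{28}-o(1))\cro(G)$. To our knowledge, the best previous general result that keeps most of the crossing number is the following one from \cite{CKT}.

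\begin{known}
For all $\eps,\gamma>0$ there is $n_{\eps,\gamma}$ such that every graph $G$ with $n\ge n_{\eps,\gamma}$ and $m\ge n^{1+\eps}$ has a subgraph $G'$ with at most $(1-\frac{\eps\gamma}{1224})m$ edges and $\cro(G')\ge(1-\gamma)\cro(G)$.
\end{known}

Two other results concern the extreme densities. Balogh, Lea\~nos and Salazar \cite{BLS} treated $2$-connected ``irreducible'' graphs whose number of edges is sufficiently large in terms of $\cro(G)$. They delete $\Omega_\eps(\cro(G))$ edges and keep a $\frac12-\eps$ fraction of the crossing number. For $m=\Omega(n^2)$, the problem can be handled by Sol\'e-Pi's theorem \cite{SP} that $\cro(G)/n^4$ is asymptotically continuous in the cut distance. That approach has an additive error $o(n^4)$.

\subsection*{New results}

We determine the asymptotically optimal trade-off, assuming only that the average degree is large.

\begin{theorem}\label{thm:main}
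There is an absolute constant $C$ such that the edges of every graph $G$ with $m\ge2n$ can be ordered as $e_1,\dots,e_m$ so that the graphs $G_t=(V,\{e_1,\dots,e_t\})$ satisfy
\[
\cro(G_t)\ \ge\ \left(\Big(\frac tm\Big)^2-\frac{C}{(\log(m/n))^{1/4}}\right)\cro(G)
\qquad\text{for all }0\le t\le m .
\]
\end{theorem}

The main term is best possible at every density. Take $G=K_{s,s'}$ with $3\le s\le s'$, so that $s/2\le m/n\le s$, and let $G'$ be any subgraph with at most $\alpha m$ edges. The automorphism group of $G$ is transitive on the $s(s-1)s'(s'-1)$ ordered pairs of disjoint edges. Place $G'$ in an optimal drawing of $G$ by a uniformly random automorphism. Counting the expected number of surviving crossings gives
\begin{equation}\label{eq:sharp}
\cro(G')\le\frac{(\alpha ss')^2}{s(s-1)s'(s'-1)}\cro(G)\le\big(\alpha^2+O(n/m)\big)\cro(G).
\end{equation}
Theorem~\ref{thm:main} and \eqref{eq:sharp} immediately give the sharp form of the theorem of \v Cern\'y, Kyn\v cl and T\'oth.

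\begin{corollary}\label{cor}
Let $0<\gamma<1$ and $0<\delta<1-\sqrt{1-\gamma}$; for instance, $\delta=\gamma/2$. There is $K=K(\gamma,\delta)$ such that every graph $G$ with $m\ge Kn$ has a subgraph $G'$ with at most $(1-\delta)m$ edges and $\cro(G')\ge(1-\gamma)\cro(G)$. This is false for every $\delta>1-\sqrt{1-\gamma}$.
\end{corollary}

Thus the hypothesis $m\ge n^{1+\eps}$ becomes linear, and the fraction $\eps\gamma/1224$ is replaced by the optimal one. If we give up a constant factor in $\delta$, the required average degree is only $O(1/\gamma)$.

\begin{theorem}\label{thm:linear}
There are absolute constants $c,C>0$ such that for every $0<\gamma<1$, every graph $G$ with $m\ge Cn/\gamma$ has a subgraph $G'$ with at most $(1-c\gamma)m$ edges and $\cro(G')\ge(1-\gamma)\cro(G)$.
\end{theorem}

Let $G(p)$ be the random subgraph that keeps each edge of $G$ independently with probability $p$. Problem~1 of \cite{CKT} asks whether $\cro(G(p))\ge c(p)\cro(G)$ with probability at least $1/2$, for some $c(p)>0$, whenever $m>n^{4/3+\eps}$ and $n$ is large. Proposition~2 of \cite{CKT} shows that the exponent $4/3$ cannot be lowered. The answer is yes.

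\begin{theorem}\label{thm:random}
There are absolute constants $c,C>0$ such that the following hold for $0<p<1$ and $n\ge2$.
\begin{enumerate}
\item[(a)] If $m\ge Cp^{-4/3}n^{4/3}(\log n)^{2/3}$, then $\cro(G(p))\ge cp^2\cro(G)$ with probability at least $1-1/n$.
\item[(b)] If $p$ is fixed and $m/(n^{3/2}\sqrt{\log n})\to\infty$, then $\cro(G(p))/\cro(G)\to p^2$ in probability.
\end{enumerate}
\end{theorem}

The order $p^2$ in (a) is optimal, since restricting an optimal drawing gives $\EE\cro(G(p))\le p^2\cro(G)$.

\subsection*{Method}

Like \cite{RT,FT,CKT}, we use Leighton's embedding method \cite{L}: we draw the subgraph optimally and draw the deleted edges alongside it. As in \cite{CKT}, the routes are random. Those papers route along short paths of the graph, chosen in advance. We choose the routes after seeing the drawing, and we allow them to turn at crossings.

By linear programming duality, good routes exist if the deleted edges are not too long, in total, in any planar metric (Section~\ref{sec:reroute}). We deduce this metric condition from a spectral one (Section~\ref{sec:metric}), and we obtain the spectral condition from the theorem of Marcus, Spielman and Srivastava.

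\section{Notation and tools}

A \emph{weighting} $w$ assigns a real number $w_{uv}$ to each unordered pair of distinct elements of $V$. We identify an edge set with its $0/1$ weighting. For a symmetric function $K$ on $V\times V$ and for $x\in\mathbb R^V$, put
\[
w[K]=\sum_{uv}w_{uv}K(u,v),\qquad Q_w(x)=\sum_{uv}w_{uv}(x_u-x_v)^2 .
\]
Inequalities such as $|Q_\sigma|\le\eta Q_w$ are meant to hold for all $x$. For a map $f$ from $V$ to a Euclidean space, put $Q_w(f)=\sum w_{uv}\|f(u)-f(v)\|^2$. Summing over coordinates shows that such inequalities also hold for these maps.

A \emph{planar metric} on $V$ is the restriction to $V$ of the shortest-path metric of a connected planar graph with positive edge lengths whose vertex set contains $V$. We use four published theorems.

\begin{fact}[Padded partitions; Klein, Plotkin and Rao \cite{KPR}, see {\cite[Theorem 3]{AGGNT}}]\label{f:pad}
There is an absolute constant $\kappa\ge1$ with the following property. For every planar metric $d$ on $V$ and every $r>0$, there is a random partition $P$ of $V$ into parts of diameter at most $r$ such that
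\[
\Pr\big[\{v:d(u,v)\le t\}\not\subseteq P(u)\big]\le\kappa t/r\qquad(u\in V,\ t\ge0).
\]
Here $P(u)$ is the part containing $u$.
\end{fact}

\begin{fact}[Tree covers; Chang et al.\ {\cite[Theorem 1.2]{CCLMST}}]\label{f:tree}
For every planar metric $d$ on $V$ and every $0<\eps\le1/2$, there are $O(\eps^{-3}\log(1/\eps))$ edge-weighted trees $T$, each containing $V$ in its vertex set, such that $d(u,v)\le\min_Td_T(u,v)\le(1+\eps)d(u,v)$ for all $u,v\in V$.
\end{fact}

\begin{fact}[Marcus, Spielman and Srivastava {\cite[Corollary 1.5]{MSS}}]\label{f:mss}
Suppose that finitely many vectors $y_i$ satisfy $\sum y_iy_i^{\mathsf T}=I$ and $\|y_i\|^2\le\tau$. For every positive integer $q$ they can be partitioned into $q$ classes so that the sum of $y_iy_i^{\mathsf T}$ over each class has operator norm at most $(1+\sqrt{q\tau})^2/q$.
\end{fact}

\begin{fact}[Matrix Bernstein inequality; Tropp {\cite[Theorem 1.4]{Tr}}]\label{f:bern}
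Let $Z_i$ be independent random symmetric matrices of dimension at most $n$ with $\EE Z_i=0$, $\|Z_i\|\le\tau$ and $\|\sum\EE Z_i^2\|\le\nu$. Then for $t>0$,
\[
\Pr\Big[\big\|\textstyle\sum Z_i\big\|\ge t\Big]\le2n\exp\big(-t^2/(2\nu+2\tau t/3)\big).
\]
\end{fact}

We apply the last two facts through the normalization that is standard in spectral sparsification \cite{SS}. For an edge $e=uv$ let $b_e=\one_u-\one_v$. For an edge set $F$ let $L=\sum_{e\in F}b_eb_e^{\mathsf T}$. Working in the image of $L$, define the \emph{edge vectors} of $F$ by $y_e=L^{-1/2}b_e$, so that $\sum_{e\in F}y_ey_e^{\mathsf T}=I$. For every weighting $w$ supported on $F$, evaluating at the vector $L^{1/2}x$ gives
\begin{equation}\label{eq:norm}
|Q_w|\le\Big\|\sum_{e\in F}w_ey_ey_e^{\mathsf T}\Big\|\,Q_F .
\end{equation}
The number $\|y_e\|^2$ is the \emph{effective resistance} of $e$ in $F$. These numbers are at most $1$, and their sum is the rank of $L$, which is at most $n$. By Kirchhoff's theorem, $\|y_e\|^2$ is the proportion of maximal spanning forests of $(V,F)$ that contain $e$.

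\section{Spectral approximation preserves planar metrics}\label{sec:metric}

\begin{proposition}\label{prop:metric}
There are absolute constants $C_1,C_2\ge1$ such that the following hold for every planar metric $d$ on $V$ and every weighting $w\ge0$.
\begin{enumerate}
\item[(a)] If $\theta>0$, $w'\ge0$ and $Q_{w'}\le\theta Q_w$, then $w'[d]\le C_1\theta\,w[d]$.
\item[(b)] Let $0<\eta\le1/2$. If $|\sigma_{uv}|\le w_{uv}$ for all pairs and $|Q_\sigma|\le\eta Q_w$, then
\[
|\sigma[d]|\le\omega(\eta)\,w[d],\qquad\text{where }\ \omega(\eta)=C_2(\log(1/\eta))^{-1/4}.
\]
\end{enumerate}
\end{proposition}

We prove both parts at a single scale $r$ and then integrate, using the identities
\begin{equation}\label{eq:int}
\int_0^\infty\one_{t>r}\,dr=t,\qquad\int_0^\infty\min(1,t/r)^2\,dr=2t\qquad(t\ge0).
\end{equation}

\begin{proof}[Proof of (a)]
We use Rao's single-scale embedding \cite{Rao}. Fix $r>0$ and take $P$ from Fact~\ref{f:pad}. Put $g(u)=\min(1,d(u,V\setminus P(u))/r)$, with $g(u)=1$ if $P(u)=V$. Assign orthonormal vectors $z_Y$ to the parts $Y$, and let $f(u)=g(u)z_{P(u)}$.

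If $P(u)=P(v)$, then $|g(u)-g(v)|\le\min(1,d(u,v)/r)$. Otherwise both $g(u)$ and $g(v)$ are at most this minimum. In either case
\[
\|f(u)-f(v)\|^2\le2\min(1,d(u,v)/r)^2 .
\]
If $d(u,v)>r$, then $u$ and $v$ always lie in different parts. Each of $g(u),g(v)$ is at least $1/(2\kappa)$ with probability at least $1/2$, so $\EE\|f(u)-f(v)\|^2\ge1/(4\kappa^2)$. Hence
\[
w'[\one_{d>r}]\le4\kappa^2\,\EE Q_{w'}(f)\le4\kappa^2\theta\,\EE Q_w(f)\le8\kappa^2\theta\,w[\min(1,d/r)^2].
\]
Integrating over $r$ gives (a) with $C_1=16\kappa^2$.
\end{proof}

\begin{proof}[Proof of (b)]
Trivially $|\sigma[d]|\le w[d]$. By enlarging $C_2$ we may therefore assume that $\eta$ is below a suitable absolute constant. Put $k=\lfloor(\log(1/\eta))^{1/4}\rfloor\ge6$ and $\eps=1/k$. Fix $r>0$.

Call $K\colon V\times V\to\mathbb R$ \emph{$M$-factorable} if $K(u,v)=\langle a(u),b(v)\rangle$ for some maps $a,b$ into a Euclidean space with $\|a(u)\|^2,\|b(u)\|^2\le M$ for all $u$. Suppose $K$ is $M$-factorable and $K'$ is $M'$-factorable. Direct sums show that $K\pm K'$ is $(M+M')$-factorable, and tensor products show that the pointwise product $KK'$ is $MM'$-factorable. For arbitrary maps $f,g$ on $V$, the function $\one_{f(u)=g(v)}$ is $1$-factorable. In particular, so is the constant $1$.

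\medskip\noindent\emph{Step 1: a threshold function for one tree.}
Let $T$ be one of the $N=O(k^3\log k)$ trees of Fact~\ref{f:tree}. View its edges as intervals, choose a root, and attach an infinite ray above the root. Let $h$ be the depth below the root, negative on the ray. Put $s=\eps r$, and let $Z$ be the set of points with depth in $s\mathbb Z$. For $z\in Z$ let $\lambda(z)$ be the ancestor of $z$ at depth $h(z)-s$. Then $Z$ is an unweighted tree with parent map $\lambda$.

For $u\in V$ let $\hat u\in Z$ be the ancestor of $u$ at depth $s\lfloor h(u)/s\rfloor$. If $o$ is the lowest common ancestor of $u$ and $v$ in $T$, then the distance of $\hat u$ and $\hat v$ in $Z$ is
\[
d_Z(\hat u,\hat v)=\lfloor h(u)/s\rfloor+\lfloor h(v)/s\rfloor-2\lfloor h(o)/s\rfloor .
\]
This differs from $d_T(u,v)/s$ by less than $2$. Let $J_T(u,v)$ be the indicator of $d_Z(\hat u,\hat v)\le k+3$. Then $J_T=1$ where $d_T\le(1+\eps)r$, and $J_T=0$ where $d_T\ge(1+5\eps)r$.

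The pairs $(i,j)$ of nonnegative integers with $\lambda^i(\hat u)=\lambda^j(\hat v)$ are exactly the pairs $(i_0+l,j_0+l)$, $l\ge0$, for some $i_0,j_0$ with $i_0+j_0=d_Z(\hat u,\hat v)$. Consequently
\[
J_T(u,v)=\sum_{\substack{i,j\ge0\\ i+j\in\{k+2,\,k+3\}}}\one_{\lambda^i(\hat u)=\lambda^j(\hat v)},
\]
and $J_T$ is $(2k+7)$-factorable.

\medskip\noindent\emph{Step 2: a threshold function for $d$.}
Put $K=1-\prod_T(1-J_T)$. This function is symmetric and $\{0,1\}$-valued. It equals $1$ where $d\le r$ and $0$ where $d\ge(1+5\eps)r$. It is $M$-factorable with
\[
M=1+(2k+8)^N=\exp\big(O(k^3\log^2k)\big)\le\eta^{-1/2},
\]
where the last inequality holds for small $\eta$. Fix a corresponding factorization $K(u,v)=\langle a(u),b(v)\rangle$.

\medskip\noindent\emph{Step 3: smoothing.}
Apply Fact~\ref{f:pad} at scale $\eps r$, choose a representative in each part, and let $\pi(u)$ be the representative of the part of $u$. Then $d(u,\pi(u))\le\eps r$ and
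\[
\Pr[\pi(u)\ne\pi(v)]\le\mu_r(u,v):=\min\big(1,\kappa k\,d(u,v)/r\big).
\]
Let $A(u)=\EE\,a(\pi(u))$ and $B(u)=\EE\,b(\pi(u))$. Then
\begin{equation}\label{eq:lip}
\|A(u)-A(v)\|^2\le4M\mu_r(u,v)^2,\qquad\|B(u)-B(v)\|^2\le4M\mu_r(u,v)^2 .
\end{equation}
With $\pi'$ an independent copy of $\pi$, define
\[
D(u,v)=1-\EE\,K(\pi(u),\pi'(v))=1-\langle A(u),B(v)\rangle .
\]
The function $D$ is symmetric and takes values in $[0,1]$. It equals $0$ where $d\le(1-2\eps)r$, and it equals $1$ where $d\ge(1+7\eps)r$. Thus
\begin{equation}\label{eq:window}
|D-\one_{d>r}|\le\one_{(1-2\eps)r<d<(1+7\eps)r}.
\end{equation}
Since $D$ is symmetric and vanishes on the diagonal,
\[
D(u,v)=\tfrac12\langle A(u)-A(v),\,B(u)-B(v)\rangle .
\]
Therefore $\sigma[D]=\frac18\big(Q_\sigma(A+B)-Q_\sigma(A-B)\big)$. The hypothesis, the parallelogram law and \eqref{eq:lip} give
\begin{equation}\label{eq:sigmaD}
|\sigma[D]|\le\frac\eta4\big(Q_w(A)+Q_w(B)\big)\le2\eta M\,w[\mu_r^2].
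\end{equation}

\medskip\noindent\emph{Step 4: integration.}
By \eqref{eq:window}, \eqref{eq:sigmaD} and $|\sigma|\le w$, for every $r>0$ we have
\[
|\sigma[\one_{d>r}]|\le w[\one_{(1-2\eps)r<d<(1+7\eps)r}]+2\eta M\,w[\mu_r^2].
\]
Integrating and using \eqref{eq:int},
\[
|\sigma[d]|\le\Big(\frac1{1-2\eps}-\frac1{1+7\eps}+4\kappa k\eta M\Big)w[d]
\le\Big(\frac{10}k+4\kappa k\sqrt\eta\Big)w[d].
\]
The last coefficient is $O(1/k)$, as required.
\end{proof}

\section{From planar metrics to drawings}\label{sec:reroute}

For an edge set $S$, let $\deg_S(v)$ be the number of edges of $S$ at $v$.

\begin{lemma}\label{lem:reroute}
Let $S\subseteq F\subseteq E$ and $0<a\le1$. Suppose that $S[d]\ge a\,F[d]$ for every planar metric $d$ on $V$. Then $G'=G-(F\setminus S)$ satisfies
\[
\cro(G')\ \ge\ a^2\cro(G)-\frac{1-a^2}2\sum_{v\in V}\deg_S(v)\deg_{G'}(v).
\]
\end{lemma}

\begin{proof}
Put $R=F\setminus S$ and $\beta=1/a-1$, so that $R[d]\le\beta S[d]$ for every planar metric $d$. We may assume $R\ne\emptyset$, and hence $S\ne\emptyset$. Fix an optimal drawing of $G'$. Let $X$ be the plane graph obtained from the subdrawing of $(V,S)$ by placing a vertex at each crossing of two edges of $S$. We call the edges of $X$ \emph{segments}.

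\medskip\noindent\emph{Choosing routes.}
Give the segments arbitrary positive lengths $\ell(s)$. Connect the components of $X$ by bridges of a large length $\Lambda$, and let $d$ be the resulting planar metric on $V$. The edges of $S$ are edge-disjoint paths in $X$, so
\[
R[d]\le\beta S[d]\le\beta\sum_s\ell(s).
\]
As $\Lambda$ is arbitrary, the two ends of each edge of $R$ lie in the same component of $X$. Hence
\[
\sum_{uv\in R}\dist_{X,\ell}(u,v)\le\beta\sum_s\ell(s),
\]
and by continuity this holds for all $\ell\ge0$.

Consider the zero-sum game in which one player chooses a simple path in $X$ between the ends of each edge of $R$, the other chooses a segment, and the first pays the number of paths using that segment. Against any mixed strategy $\ell$ of the second player, shortest paths have expected cost at most $\beta$. By the minimax theorem, there are random simple paths $P_e$ joining the ends of the edges $e\in R$ such that
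\begin{equation}\label{eq:load}
\sum_{e\in R}\Pr[s\in P_e]\le\beta\qquad\text{for every segment }s .
\end{equation}
This involves only the distribution of each individual $P_e$, so we take the paths to be independent.

\medskip\noindent\emph{The drawing.}
Surround the vertices of $X$ by small disjoint discs, and thicken the segments into narrow bands between the discs. Orient each $f\in S$ and choose a uniformly random linear order $\prec_f$ on $R\cup\{f\}$. These orders are independent of each other and of the paths. In the band of a segment $s$ of $f$, draw parallel strands, one for $f$ and one for each $e\in R$ with $s\in P_e$. Arrange them from left to right according to $\prec_f$. By \eqref{eq:load}, each band has at most $1+\beta$ strands in expectation.

Regard each disc as convex. If an edge passes through a disc, join its two strands by a chord. If it ends at the vertex inside the disc, join it to that vertex by a straight line. After a small perturbation this is a drawing of $G$ in which any two edges cross at most once in each disc. We now count its expected number of crossings.

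\medskip\noindent\emph{Near old crossings.}
A crossing of two edges outside $S$ remains one crossing. A crossing of an edge in $S$ with an edge outside $S$ becomes at most $1+\beta$ crossings in expectation.

Now consider the disc at a crossing of $f,g\in S$. It meets two bands of $f$ and two bands of $g$. For $e\in R\cup\{f,g\}$, let $\phi_e$ be half the number of these two $f$-bands used by $e$, and define $\psi_e$ in the same way for $g$. Thus $(\phi_e,\psi_e)$ is $(1,0)$ or $(0,1)$ if $e$ goes straight, $(\frac12,\frac12)$ if $e$ turns, and $(0,0)$ if $e$ misses the disc. We claim that, conditionally on the paths, distinct edges $e,e'$ cross in this disc with probability at most
\begin{equation}\label{eq:pair}
\phi_e\psi_{e'}+\psi_e\phi_{e'} .
\end{equation}
We may assume that both edges enter the disc.
\begin{itemize}
\item If both go straight along the same edge, they have the same left-to-right order in both bands, so they do not cross.
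\item If they go straight along different edges, then \eqref{eq:pair} equals $1$.
\item If at least one turns, then \eqref{eq:pair} equals $\frac12$. If they share no band at this disc, they turn around opposite corners and do not cross. Otherwise they share a band of $f$, say, and exactly one band of $f$ because one of them turns. Fix $\prec_g$. Exchanging $e$ and $e'$ in $\prec_f$ swaps two consecutive ones among the four ends of their chords, one end from each chord. The ends alternate in at most one of these two equally likely arrangements.
\end{itemize}
This proves the claim. By independence of the paths, the expected number of crossings in the disc is at most
\[
\sum_{(e,e'):\,e\ne e'}\EE\phi_e\,\EE\psi_{e'}\le\Big(\sum_e\EE\phi_e\Big)\Big(\sum_e\EE\psi_e\Big)\le(1+\beta)^2 .
\]

\medskip\noindent\emph{Near vertices.}
Let $N_v$ be the number of paths $P_e$ containing $v\in V$. By \eqref{eq:load}, $\EE N_v\le\beta\deg_S(v)$. As $N_v$ is a sum of independent indicators, $\EE\binom{N_v}2\le\frac12(\EE N_v)^2$. Edges of $G'$ do not cross each other in the disc at $v$. So the expected number of crossings there is at most
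\[
\EE\Big[N_v\deg_{G'}(v)+\binom{N_v}2\Big]\le\Big(\beta+\frac{\beta^2}2\Big)\deg_S(v)\deg_{G'}(v).
\]

There are no other crossings. Therefore
\[
\cro(G)\le(1+\beta)^2\cro(G')+\frac{(1+\beta)^2-1}2\sum_v\deg_S(v)\deg_{G'}(v),
\]
and multiplying by $a^2=(1+\beta)^{-2}$ finishes the proof.
\end{proof}

\section{Edges at vertices of large degree}

The next lemma controls the error term in Lemma~\ref{lem:reroute}. It replaces the degree lemma of Fox and T\'oth used in \cite{FT,CKT}, which requires $m=\Omega(n\log^2n)$. The proof is a bipartite version of the usual sampling proof of the crossing lemma.

\begin{lemma}\label{lem:deg}
For $\Delta>0$, let $m_\Delta$ be the number of edges of $G$ with an end of degree at least $\Delta$. Then
\begin{equation}\label{eq:high}
m_\Delta\le16n+46\sqrt{n\cro(G)/\Delta}.
\end{equation}
Consequently,
\begin{equation}\label{eq:squares}
\sum_v\deg_G(v)^2\le32n^2+184n\sqrt{\cro(G)}=O\big(n^2+\cro(G)\big).
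\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:high} we may assume $m_\Delta\ge16n$. At most $2m_\Delta/\Delta$ vertices have degree at least $\Delta$. By considering a uniformly random subset of them, we find a set $A$ with $|A|\le2m_\Delta/\Delta$ that is joined to $B=V\setminus A$ by $h\ge m_\Delta/2\ge8n$ edges.

Draw this bipartite graph optimally, so that only disjoint edges cross. Keep the vertices independently, those of $A$ with probability $p=8|B|/h$ and those of $B$ with probability $q=8|A|/h$. Every bipartite graph $H$ satisfies $\cro(H)\ge|E(H)|-2|V(H)|$ by Euler's formula. Taking expectations,
\[
p^2q^2\cro(G)\ge pqh-2(p|A|+q|B|)=pqh/2 .
\]
Thus $\cro(G)\ge h^3/(128|A||B|)\ge m_\Delta^2\Delta/(2048n)$, which gives \eqref{eq:high}. Finally,
\[
\sum_v\deg(v)^2\le2\sum_{uv\in E}\max(\deg u,\deg v)=2\int_0^nm_\Delta\,d\Delta ,
\]
and \eqref{eq:squares} follows from \eqref{eq:high}.
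\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:linear}}

\begin{lemma}\label{lem:core}
Let $m\ge n$, $F_0\subseteq E$ and $0<\tau<1$. There is $F\subseteq F_0$ with
\[
|F_0\setminus F|\le n+\tau^{-1}n\log(3m/n)
\]
such that every edge of $F$ has effective resistance at most $\tau$ in $F$.
\end{lemma}

\begin{proof}
Repeatedly delete an edge whose effective resistance in the current graph exceeds $\tau$, until none is left. Deleting a bridge increases the number of components, so it happens at most $n$ times. It does not change the number of maximal spanning forests. Every other deletion multiplies that number by less than $1-\tau\le\exp(-\tau)$. The number of maximal spanning forests is initially at most $\sum_{i\le n}\binom mi\le(3m/n)^n$, and it is always at least $1$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\rho=n/m$ and $\xi=(\log(1/\rho))^{-1/4}$. By enlarging $C$ we may assume that $\rho$ is below a suitable absolute constant. In particular $\cro(G)>0$.

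Let $\Delta=\rho^{1/3}\cro(G)/m$, and let $F_0$ be the set of edges both of whose ends have degree less than $\Delta$ in $G$. By \eqref{eq:high},
\[
|E\setminus F_0|\le(16\rho+46\rho^{1/3})m\le62\rho^{1/3}m .
\]
Apply Lemma~\ref{lem:core} with $\tau=\rho^{1/2}$ to obtain $F\subseteq F_0$. For small $\rho$ we have $\rho+\rho^{1/2}\log(3/\rho)\le\rho^{1/3}$, so
\begin{equation}\label{eq:exceptional}
|E\setminus F|\le63\rho^{1/3}m .
\end{equation}

Let $q=\lceil\rho^{-1/4}\rceil$ and $\eta=5\rho^{1/8}\le1/2$, so that $(1+\sqrt{q\tau})^2\le1+\eta$. Apply Fact~\ref{f:mss} to the edge vectors of $F$. By \eqref{eq:norm}, we obtain a partition $F=F_1\cup\dots\cup F_q$ with $Q_{F_i}\le\frac{1+\eta}qQ_F$ for all $i$. Number the classes so that $|F_1|\le\dots\le|F_q|$, and put $S_j=F_1\cup\dots\cup F_j$. Then $|S_j|\le jm/q$. Summing the bounds on $Q_{F_i}$ over $i\le j$, and separately over $i>j$, gives
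\[
\Big|Q_{S_j}-\frac jqQ_F\Big|\le\eta Q_F .
\]
Proposition~\ref{prop:metric}(b), with $w=\one_F$ and $\sigma=\one_{S_j}-\frac jq\one_F$, now yields
\begin{equation}\label{eq:Sj}
S_j[d]\ge\Big(\frac jq-\omega(\eta)\Big)F[d]\qquad\text{for every planar metric }d .
\end{equation}
Note that $\omega(\eta)=O(\xi)$.

Order the edges by listing $E\setminus F$ first and then $F_1,\dots,F_q$. Given $t$, put
\[
\alpha=t/m,\qquad j=\lfloor q(\alpha-63\rho^{1/3})\rfloor,\qquad a=j/q-\omega(\eta).
\]
Then $\alpha-O(\xi)\le a\le\alpha\le1$. If $a\le0$, then $\alpha=O(\xi)$ and the assertion is trivial for large $C$. Otherwise $1\le j\le q$, and $|E\setminus F|+|S_j|\le t$ by \eqref{eq:exceptional}. So $G_t$ contains $G'=G-(F\setminus S_j)$. Since $S_j\subseteq F_0$,
\[
\frac12\sum_v\deg_{S_j}(v)\deg_{G'}(v)\le m\Delta=\rho^{1/3}\cro(G).
\]
By \eqref{eq:Sj} and Lemma~\ref{lem:reroute},
\[
\cro(G_t)\ge\cro(G')\ge(a^2-\rho^{1/3})\cro(G)\ge(\alpha^2-O(\xi))\cro(G).\qedhere
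\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Put $q=\lceil16C_1/\gamma\rceil\le17C_1/\gamma$. If $C$ is large enough, then $\cro(G)>0$, $nq\le m/4$ and $16n+46\sqrt{nm}\le m/4$. Let $\Delta=\cro(G)/m$, and let $F$ be the set of edges both of whose ends have degree less than $\Delta$. By \eqref{eq:high}, $|F|\ge3m/4$.

At most $nq$ of the edge vectors $y_e$ of $F$ have $\|y_e\|^2>1/q$. Replace each of these by $q$ copies of $y_e/\sqrt q$. This preserves $\sum y_ey_e^{\mathsf T}$ and leaves at least $m/2$ vectors unchanged. Apply Fact~\ref{f:mss} with $\tau=1/q$. Some class contains at least $m/(2q)\ge\gamma m/(34C_1)$ unchanged vectors. The corresponding edge set $R$ satisfies $Q_R\le(4/q)Q_F$.

By Proposition~\ref{prop:metric}(a), $R[d]\le\frac\gamma4F[d]$ for every planar metric $d$. Apply Lemma~\ref{lem:reroute} with $S=F\setminus R$ and $a=1-\gamma/4$:
\[
\cro(G-R)\ge a^2\cro(G)-(1-a^2)m\Delta=(2a^2-1)\cro(G)\ge(1-\gamma)\cro(G).\qedhere
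\]
\end{proof}

\section{Random subgraphs}

In a random subgraph we cannot protect the edges of large effective resistance. We therefore need a bound on the cost of adding a set of arbitrary edges. Its proof uses the familiar device of cutting a planar graph into distance layers.

\begin{lemma}\label{lem:insert}
Let $H$ be a graph on $n$ vertices, and let $B$ be a set of further edges on the same vertices. Then $\cro(H+B)=O(\cro(H)+n^2+|B|^2)$.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge. Let $X$ be the plane graph obtained from an optimal drawing of $H$ by placing a vertex at each crossing. Give each edge $xy$ of $X$ length $\deg_X(x)+\deg_X(y)$. Define $k>0$ by letting $k^2$ be the total length. By \eqref{eq:squares},
\[
k^2=\sum_x\deg_X(x)^2=16\cro(H)+\sum_v\deg_H(v)^2=O(\cro(H)+n^2).
\]

Choose a root in each component of $X$, and let $h(x)$ be the distance of $x$ from its root. For $s\in[0,k)$, divide each component into \emph{layers} according to the value of $\lfloor(h(x)+s)/k\rfloor$. For uniformly random $s$, an edge of length $\ell$ joins different layers with probability at most $\ell/k$. So we can fix $s$ such that at most $k$ edges of $X$ join different layers. Delete the at most $k$ edges of $H$ that contain them. The remaining drawing splits into pieces, one for each layer.

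Let $Y$ be a piece, and fix a point $z$ off the drawing and very close to the root of its component. For a vertex $v$ of $Y$, take a shortest path $v=x_0,x_1,\dots$ to the root in $X$. Its vertices in the layer of $Y$ form an initial part $x_0,\dots,x_j$. A curve from $v$ to $z$ running closely alongside this path crosses $Y$ only near $x_1,\dots,x_j$. The number of these crossings is at most
\[
\sum_{i=1}^j\deg_X(x_i)\le h(x_0)-h(x_j)<k .
\]
Apply to each piece an inversion centred at its point $z$, and move the pieces into disjoint discs. Now every vertex can reach the common unbounded region with at most $k$ crossings.

There are $t\le|B|+k$ edges of $H+B$ still to be drawn; call them new. They can be drawn with at most $2kt$ crossings with the old edges in total. Among all such drawings, choose one with the fewest crossings between new edges. Then two new edges cross at most once. Indeed, otherwise we could exchange their arcs between two crossings and remove any loops, which would reduce the number of crossings between new edges without adding crossings with old edges. Hence
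\[
\cro(H+B)\le\cro(H)+2kt+t^2/2=O(\cro(H)+k^2+|B|^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We use the crossing lemma \cite{ACNS,L} in the standard form $\cro(G)\ge m^3/(64n^2)$ for $m\ge4n$.

Fix $0<\eta\le1/2$ and put $\tau=\eta^2p/(8\log n)$. Let $y_e$ be the edge vectors of $E$, and let $B=\{e:\|y_e\|^2>\tau\}$. Then
\[
|B|\le\frac n\tau=\frac{8n\log n}{\eta^2p}.
\]
Put $\sigma_e=\one_{e\in G(p)}-p$ for $e\in E\setminus B$, and $\sigma_e=0$ for all other pairs. The matrices $Z_e=\sigma_ey_ey_e^{\mathsf T}$ satisfy the hypotheses of Fact~\ref{f:bern} with $\nu=p\tau$. Taking $t=\eta p$ and using \eqref{eq:norm}, we find that
\begin{equation}\label{eq:event}
|Q_\sigma|\le\eta p\,Q_E
\end{equation}
fails with probability at most $2n\exp(-3\eta^2p/(8\tau))=2/n^2\le1/n$. Assume \eqref{eq:event}. Let $S=E(G(p))\cup B$ and $H=(V,S)$. Pointwise we have
\begin{equation}\label{eq:pointwise}
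\one_S\ge p\one_E+\sigma .
\end{equation}

(a) Take $\eta=1/2$. By \eqref{eq:event} and \eqref{eq:pointwise}, $Q_E\le(2/p)Q_S$. By Proposition~\ref{prop:metric}(a), Lemma~\ref{lem:reroute} applies with $F=E$ and $a=p/(2C_1)$. Using \eqref{eq:squares} for $H$ and then Lemma~\ref{lem:insert}, we get
\[
a^2\cro(G)\le\cro(H)+\frac12\sum_v\deg_H(v)^2=O(\cro(H)+n^2)=O\big(\cro(G(p))+p^{-2}n^2\log^2n\big).
\]
Thus, for some absolute constants $c',C'>0$,
\[
\cro(G(p))\ge c'p^2\cro(G)-C'p^{-2}n^2\log^2n .
\]
The hypothesis and the crossing lemma give $p^2\cro(G)\ge\frac{C^3}{64}p^{-2}n^2\log^2n$. For large $C$ we conclude that $\cro(G(p))\ge\frac12c'p^2\cro(G)$.

(b) Take any fixed $\eta$ with $\omega(\eta)<p$. By \eqref{eq:event}, \eqref{eq:pointwise} and Proposition~\ref{prop:metric}(b), Lemma~\ref{lem:reroute} applies with $F=E$ and $a=p-\omega(\eta)$. Its error term is at most $mn$. Deleting one edge from a graph with at most $m$ edges lowers the crossing number by at most $m$ (Pach and T\'oth \cite{PT}; see also \cite[Lemma 2]{CGHMW}). Therefore
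\[
\cro(G(p))\ge\cro(H)-m|B|\ge(p-\omega(\eta))^2\cro(G)-mn-m|B| .
\]
By the hypothesis and the crossing lemma, $mn\log n=o(\cro(G))$, so the last two terms are $o(\cro(G))$.

Let $W=\cro(G(p))/\cro(G)\in[0,1]$. Since $\omega(\eta)$ can be made arbitrarily small, we have shown that $\EE\max(p^2-W,0)\to0$. Together with $\EE W\le p^2$, this gives $\EE|W-p^2|\to0$.
\end{proof}

\paragraph{Remark.}
We do not claim that the error term in Theorem~\ref{thm:main} is optimal. Its logarithmic form comes from the product over all trees in Step~2 of the proof of Proposition~\ref{prop:metric}(b). It would be interesting to replace it by a positive power of $n/m$.

\end{document}
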